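\documentclass[a4paper,reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,geometry}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\T}{\mathbb T}
\newcommand{\We}{\mathit{We}}
\newcommand{\re}{\mathit{Re}}
\newcommand{\dive}{\operatorname{div}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cO}{\mathcal O}
\newcommand{\cD}{\mathcal D}
\newcommand{\av}[1]{\langle #1\rangle}

\begin{document}
\title[Splash singularities of prescribed shape]{Splash singularities of prescribed shape for the Oldroyd-B model with finite Weissenberg number}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the free-boundary Oldroyd-B system in dimension $d\ge2$, with positive solvent viscosity and arbitrary Reynolds and Weissenberg numbers. We fix the initial domain and the initial velocity and vary only the initial elastic stress, which is smooth, nonnegative and compactly supported. We determine all motions of the free boundary that can be approximated by solutions. The only constraints are conservation of volume and uniform motion of the barycentre. In particular, up to an arbitrarily small error, a ball at rest can form a splash of any shape with the right volume at any time. The proof builds the initial stress by repeated lamination and rests on a stability estimate that is uniform in the period of the laminate.
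\end{abstract}
\maketitle

\section{Introduction}

This paper concerns splash singularities of a viscoelastic fluid, at which the free surface stays smooth but touches itself. Di Iorio, Marcati and Spirito \cite{DMS} proved that they occur for the two-dimensional Oldroyd-B model with finite Weissenberg number $\We$. In their solutions the initial domain is almost self-touching, and the initial velocity closes the gap within a local existence time governed by $\We/(1+\We)$. We show that the initial domain and velocity can be arbitrary. Moreover the time of the splash, its shape, and the whole motion leading to it can be prescribed with any accuracy.

Fix $\re>0$, $0<\We<\infty$ and $0\le\kappa<1$, and let $\Omega\subset\R^d$, $d\ge2$, be a smooth bounded connected domain with outer normal $N$. In dimensionless variables the velocity $u$, the pressure $p$ and the elastic stress $\tau$ satisfy
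\begin{equation}\label{OB}
\begin{cases}
\re(\partial_tu+u\cdot\nabla u)+\nabla p=(1-\kappa)\Delta u+\dive\tau,\quad \dive u=0&\text{in }\Omega(t),\\
\We(\partial_t\tau+u\cdot\nabla\tau-\nabla u\,\tau-\tau\nabla u^T)+\tau=\kappa(\nabla u+\nabla u^T)&\text{in }\Omega(t),\\
(-pI+(1-\kappa)(\nabla u+\nabla u^T)+\tau)n=0&\text{on }\partial\Omega(t),\\
u(0)=u_0,\quad\tau(0)=\tau_0&\text{in }\Omega.
\end{cases}
\end{equation}
Here $\Omega(t)=X(t,\Omega)$, where $X$ is the flow of $u$, and $n$ is the normal to $\partial\Omega(t)$. Our stresses $\tau_0$ vanish near $\partial\Omega$, so the compatibility conditions read
\begin{equation}\label{comp}
\dive u_0=0\ \text{ in }\Omega,\qquad(\nabla u_0+\nabla u_0^T)N\parallel N\ \text{ on }\partial\Omega.
\end{equation}
Throughout, $u_0\in C^\infty(\overline\Omega)$ is any field satisfying \eqref{comp}, for instance $u_0=0$.

In Lagrangian coordinates the system makes sense as long as $X(t)$ is an immersion. By a \emph{solution} we mean a strong solution of this Lagrangian system, see Section \ref{s2}. It is unique, its free boundary is $C^\infty$, and it solves \eqref{OB} as long as $X(t)$ is injective.

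\begin{definition}
A \emph{motion} is a continuous curve $t\mapsto Y(t)\in C^\infty(\overline\Omega;\R^d)$ with $Y(0)=\mathrm{id}$ and $\det\nabla Y>0$. It is \emph{admissible} if for all $t$
\begin{equation}\label{adm}
\int_\Omega\det\nabla Y\,d\alpha=|\Omega|,\qquad\int_\Omega Y\det\nabla Y\,d\alpha=\int_\Omega(\alpha+tu_0)\,d\alpha.
\end{equation}
A \emph{splash configuration} is an orientation-preserving $C^1$ immersion $Z:\overline\Omega\to\R^d$, smooth on $\partial\Omega$, which is injective on $\Omega$ but not on $\overline\Omega$. It is \emph{simple} if it identifies exactly one pair of points and the two sheets of the boundary have nondegenerate quadratic contact there. It is \emph{accessible} if it is the endpoint of a motion that is injective on $\overline\Omega$ at all earlier times.
\end{definition}

Every domain has accessible splash configurations: pull out a finger and bend it back until it first touches. If $\overline\Omega$ is diffeomorphic to a ball, every smooth splash configuration is accessible. Indeed its restrictions to smaller balls are embeddings, and all orientation-preserving embeddings of a ball are isotopic.

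\begin{theorem}\label{main}
Let $T>0$ and let $Y$ be a motion on $[0,T]$. The following are equivalent.
\begin{enumerate}
\item $Y$ is admissible.
\item For every $k\in\mathbb N$ and $\varepsilon>0$ there is a symmetric, positive semidefinite $\tau_0\in C_c^\infty(\Omega)$ such that the solution with data $(\Omega,u_0,\tau_0)$ exists on $[0,T]$ and
\[
\sup_{0\le t\le T}\|X(t)-Y(t)\|_{C^k(\partial\Omega)}<\varepsilon.
\]
\end{enumerate}
\end{theorem}

\begin{theorem}\label{splash}
Let $T>0$ and let $Z$ be an accessible splash configuration of volume $|\Omega|$, translated so that it satisfies \eqref{adm} with $t=T$. For every $k\in\mathbb N$ and $\varepsilon>0$ there are a symmetric, positive semidefinite $\tau_0\in C_c^\infty(\Omega)$ and a time $t^*$ such that \eqref{OB} has a solution on $[0,t^*)$, the map $X(t^*)$ is a splash configuration, and
\[
|t^*-T|+\|X(t^*)-Z\|_{C^k(\partial\Omega)}<\varepsilon.
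\]
If $Z$ is simple, $X(t^*)$ can be taken simple.
\end{theorem}

No relation between $T$ and $\We$ is required. Since $\tau_0\ge0$, the conformation tensor $\tau+(\kappa/\We)I$ is nonnegative, as the physical model demands. We give no bound on the size of $\tau_0$, and we do not claim that $T$ and $Z$ are attained exactly.

Splash singularities were discovered for water waves in \cite{CC1}, and were constructed for the Navier--Stokes equations in \cite{CC2,CS}. Viscoelastic fluids with infinite Weissenberg number are treated in \cite{DMS1} for $d=2$ and in \cite{ZHF} for $d=3$. For viscous MHD see \cite{HY,HLZ}. These constructions start near a self-touching domain. Coutand and Shkoller \cite{CS} also prescribe the shape of the splash approximately, from an initial domain chosen for that purpose. As in \cite{CC2,DMS}, we detect the splash by continuing the solution into an overlapping configuration. Immersed domains are used for a similar purpose in \cite{GG}.

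Theorem \ref{main} resembles the Lagrangian controllability results of \cite{GH,Ne}, but there is no force and no boundary control here. Replacing an unavailable control by the averaged effect of oscillations is the idea of Agrachev and Sarychev \cite{AS}. Laminates are a classical tool in the theory of composites \cite{Mi}. Homogenization is known to create memory \cite{FS} and, at high contrast, very general constitutive laws \cite{CaSe}.

The main steps are the following.
\begin{itemize}
\item After a small modification, an admissible motion solves the equations with an additional time-dependent stress. The task is to encode this stress in $\tau_0$.
\item We call a constitutive law attainable if its boundary motions are limits of Oldroyd-B motions. We prove that limits and laminates of attainable laws are attainable.
\item Thin layers under strong normal tension produce a nonconvex elastic energy. As a function of shear it is a Lorentzian bump.
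\item We superpose such bumps inside a second family of thin layers and obtain an arbitrary potential for the shear. These layers slide according to a schedule written in the potential, and the schedule can be chosen to give the required stress.
\end{itemize}

\subsection{Outline of the paper}
Section \ref{s2} treats the Lagrangian system for general constitutive laws. Section \ref{s3} proves the stability of laminates, and Section \ref{s4} constructs the laws we need. Theorems \ref{main} and \ref{splash} are proved in Section \ref{s5}. The Appendix contains the function spaces and the linear estimate.

\section{Solvability of the system in Lagrangian coordinates}\label{s2}

Set $\nu=1-\kappa$, $\mu=\kappa/\We$ and $\rho(t)=e^{-t/\We}$. Let
\[
v=X_t,\qquad F=\nabla X,\qquad a=\operatorname{cof}F,\qquad G=a^Ta.
\]
When $\det F=1$ we have $a=F^{-T}$. The Eulerian gradient is $\nabla_Xv=\nabla v\,a^T$ for vectors and $\nabla_Xq=a\nabla q$ for scalars, and $D_X$ is the symmetric part of $\nabla_X$. Define $q=p\circ X+\mu$, and define $B$ by $FBF^T=\tau\circ X+\mu I$. The stress equation becomes $B_t=(\mu G-B)/\We$, so
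\begin{equation}\label{Bcirc}
B=B^\circ[G]+\rho\tau_0,\qquad B^\circ[G](t)=\mu\rho(t)I+\frac\mu\We\int_0^t\rho(t-s)G(s)\,ds.
\end{equation}
With $P=(2\nu D_Xv-qI)a+FB$, the remaining equations are
\begin{equation}\label{lag}
\cF(v,q):=\big(\re\,v_t-\dive P,\ \dive(a^Tv),\ PN|_{\partial\Omega}\big)=0,\qquad X=\alpha+\int_0^tv.
\end{equation}
Note that $\dive(a^Tv)=\partial_t\det F$. We shall replace \eqref{Bcirc} by other relations between $B$ and $G$.

\begin{definition}
A \emph{law} is a map $(\alpha,G(\cdot))\mapsto B(\cdot)$, with values in symmetric matrices, of the form
\[
B=\Sigma(t,\alpha,G,z),\qquad z_t=\Lambda(t,\alpha,G,z),\qquad z(0)=z_0(\alpha).
\]
Here $z$ lies in a Banach space and $\Sigma,\Lambda,z_0$ are smooth, with $\alpha\in\overline\Omega$. The law is defined for the continuous positive definite histories $G$, $G(0)=I$, for which $z$ exists on $[0,T]$. This set of histories is open. A law is \emph{interior} if it equals $B^\circ$ for $\alpha$ near $\partial\Omega$.
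\end{definition}

Fix $\chi\in C^\infty(\overline\Omega)$, positive in $\Omega$, with $\chi=0$ and $\nabla\chi\ne0$ on $\partial\Omega$. In this section $B=B^\circ+\chi\tilde B$ for some law $\tilde B$. This includes all interior laws.

Let $r=4d$, and let $q_0$ be smooth with $q_0=\mu+2\nu N\cdot\nabla u_0N$ on $\partial\Omega$. A \emph{solution} for $B$ is a zero of $\cF$ in $(u_0,q_0)+\mathbb E_0$, where $\mathbb E_0$ is defined in the Appendix. In particular
\[
v\in W^{1,4}(0,T;L^r)\cap L^4(0,T;W^{2,r})\subset C([0,T];C^1(\overline\Omega)).
\]
The spaces $W^{1,r}$ and $W^{1,4}(0,T;W^{1,r})$ are algebras. By \eqref{comp} and (A1)--(A3), $\cF$ is therefore a smooth map from an open subset of $(u_0,q_0)+\mathbb E_0$ into the data space $\mathbb F_0$. Its principal part is
\[
\cL_X(w,\varpi)=\big(\re\,w_t-\dive(\mathsf Ta),\ \dive(a^Tw),\ \mathsf TaN|_{\partial\Omega}\big),\qquad\mathsf T=2\nu D_Xw-\varpi I.
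\]
Below, $m\ge1$ denotes various functions in $L^4(0,T)$.

\begin{lemma}\label{iso}
If $\det F=1$, then $D\cF(v,q):\mathbb E_0\to\mathbb F_0$ is an isomorphism. There is at most one solution for $B$.
\end{lemma}

\begin{proof}
Consider two pairs $(v,q)$ and $(v^1,q^1)$, with difference $(w,\varpi)$. Then
\begin{equation}\label{diff}
\cL_X(w,\varpi)=\cF(v,q)-\cF(v^1,q^1)+\big(\dive P',\,-\dive((a-a^1)^Tv^1),\,-P'N\big).
\end{equation}
Here $P'$ is the change in $P^1$ when $F^1,B[G^1]$ are replaced by $F,B[G]$, keeping $\nabla v^1$ and $q^1$ fixed. We use the notation of Proposition \ref{lin} with $\omega=1$. Since $F-F^1=\int_0^t\nabla w$, Gronwall's lemma for $z$ bounds $F-F^1$ and $B[G]-B[G^1]$ in $W^{1,r}$ at time $t$ by $C\cN(t)$. Hence
\begin{equation}\label{low}
\begin{aligned}
\|P'\|_\omega+\|(a-a^1):\nabla v^1\|_\omega&\le m\cN,\\
\|\partial_t((a-a^1)^Tv^1)\|_r&\le C\|\nabla w\|_r+m\cN,\\
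\|P'N\|_{\operatorname{Tr}\mathbb H_0(0,t)}&\le C\|m\cN\|_{L^4(0,t)}+C\|\nabla w\|_{L^4_tL^\infty(U)}.
\end{aligned}
\end{equation}
For the last line, recall that $B=B^\circ$ on $\partial\Omega$. There $P'$ is a sum of products $b\varphi$, where $\varphi$ is $1$, $\nabla v^1$ or $q^1$, and
\[
b(0)=0,\qquad\|b_t\|_{L^4_tL^\infty(U)}\le C\|\nabla w\|_{L^4_tL^\infty(U)}.
\]
So (A3) applies. Proposition \ref{lin} with $D=0$ now gives uniqueness.

Likewise $D\cF=\cL_X+\mathcal K$, where $\mathcal K$ obeys \eqref{low}. Proposition \ref{lin} gives a uniform a priori estimate for the operators $\cL_{X(\sigma\cdot)}$ and $\cL_X+\sigma\mathcal K$, $0\le\sigma\le1$. The trace of the pressure is recovered from the boundary condition. These operators form a continuous path from $\cL_{\rm id}$ to $D\cF$. Theorem \ref{stokes} and the method of continuity finish the proof.
\end{proof}

Let $\mathcal X=C([0,T];C^\infty(\partial\Omega;\R^d))$. The next proof uses the parameter trick of Angenent \cite{An}.

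\begin{lemma}\label{reg}
Let $(v,q)$ be a solution for $B=B^\circ+\chi\tilde B$.
\begin{enumerate}
\item $X|_{\partial\Omega}\in\mathcal X$. Moreover $v\in W^{1,4}(0,T;C^k(K))$ and $q\in L^4(0,T;C^k(K))$ for all $k$ and all compact $K\subset\Omega$.
\item Let $(v_j,q_j)$ be solutions for laws $B_j$, where $B_j=B=B^\circ$ on a fixed collar $U$ of $\partial\Omega$. If $(v_j,q_j)\to(v,q)$ in $(W^{1,4}L^r\cap L^4W^{2,r})\times L^4W^{1,r}$ over $U$, then $X_j\to X$ in $\mathcal X$.
\item Let $\chi_j=\chi\,\eta(j\chi)$, where $\eta\ge0$ is smooth, $\eta=0$ on $[0,1]$ and $\eta=1$ on $[2,\infty)$. For large $j$ the law $B^\circ+\chi_j\tilde B$ has a solution $X_j$, and $X_j\to X$ in $\mathcal X$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take finitely many smooth divergence-free fields tangent to $\partial\Omega$, and let $\varphi_\lambda$ be the composition of their flows for times $\lambda=(\lambda_1,\dots,\lambda_L)$. The fields can be chosen to span $\R^d$ on $K$. They can also be chosen to span the tangent spaces of $\partial\Omega$, with support in any given collar: use $\dive(\chi(b\otimes N-N\otimes b))$ with $b$ tangent.

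The pair $(v,q)\circ\varphi_\lambda$ solves a problem $\cF_\lambda=0$ of the form \eqref{lag}. Its initial position is $\varphi_\lambda$, its unknown lies in $(u_0,q_0)\circ\varphi_\lambda+\mathbb E_0$, and its law is
\[
G\mapsto(\nabla\varphi_\lambda)^{-1}B(\varphi_\lambda)\big[\nabla\varphi_\lambda G\nabla\varphi_\lambda^T\big](\nabla\varphi_\lambda)^{-T}.
\]
All of these depend smoothly on $\lambda$. By Lemma \ref{iso} and the implicit function theorem, $\cF_\lambda=R$ has a locally unique solution $\mathcal U(\lambda,R)$, smooth near $(0,0)$. Since $(v,q)\circ\varphi_\lambda$ is continuous in $\lambda$, it equals $\mathcal U(\lambda,0)$. Differentiating in $\lambda$ gives (1).

For (2), let $\psi$ be a cutoff supported in $U$ and equal to $1$ on a smaller collar $U'$. Put $\mathcal U_j=(v,q)+\psi(v_j-v,q_j-q)$. The pressure traces converge by the boundary condition, so $\mathcal U_j-(v,q)\to0$ in $\mathbb E_0$. Thus $R_j=\cF(\mathcal U_j)\to0$, and $R_j=0$ on $U'$. For fields supported in $U'$ we get $\mathcal U_j\circ\varphi_\lambda=\mathcal U(\lambda,R_j)$. All $\lambda$-derivatives therefore converge.

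For (3), regard the coefficient of $\tilde B$ as a further parameter in $W_0^{1,r}$. The ratio $\chi\circ\varphi_\lambda/\chi$ is smooth and positive. So each $\lambda$-derivative of $(\chi-\chi_j)\circ\varphi_\lambda$ is $O(1/j)$, has bounded gradient, and is supported in a set of measure $O(1/j)$. It tends to zero in $W^{1,r}$, and we conclude as before.
\end{proof}

\begin{definition}
Let $\mathcal B\subset\mathcal X$ be the closure of the set of traces $X|_{\partial\Omega}$ of solutions on $[0,T]$ for the laws \eqref{Bcirc} with $0\le\tau_0\in C_c^\infty(\Omega)$. An interior law is \emph{attainable} if its solution, whenever it exists on $[0,T]$, has trace in $\mathcal B$.
\end{definition}

We write $B_\varepsilon\to B$ if these laws equal $B^\circ$ on a fixed collar and the following holds. Regard them as maps from an open part of $\overline\Omega\times\{G\in W^{1,4}(0,T):G(0)=I\}$ to $C[0,T]$. For every $(\alpha_0,G_0)$ in the domain of $B$, the law $B_\varepsilon$ is defined for $(\varepsilon,\alpha,G)$ near $(0,\alpha_0,G_0)$, and its derivatives of order at most two tend to those of $B$ at $(\alpha_0,G_0)$ as $(\varepsilon,\alpha,G)\to(0,\alpha_0,G_0)$.

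\begin{lemma}\label{limit}
If $B_\varepsilon\to B$ and each $B_\varepsilon$ is attainable, then $B$ is attainable.
\end{lemma}

\begin{proof}
Let $(v,q)$ be a solution for $B$. Since $r\ge4$, the space $W^{1,4}(0,T;W^{1,r})$ embeds in $W^{1,r}(\Omega;W^{1,4}(0,T))$. The histories $G(\cdot,\alpha)$ form a compact set. By the chain rule, $\cF_\varepsilon$ and $D\cF_\varepsilon$ are jointly continuous at $(\varepsilon=0,v,q)$. The implicit function theorem gives solutions for $B_\varepsilon$ converging to $(v,q)$. Now apply Lemma \ref{reg}(2).
\end{proof}

\section{Stability results for laminated stresses}\label{s3}

From now on $n$ is a fixed unit vector, $\T=\R/\mathbb Z$, and $\av\cdot$ is the mean over $\theta\in\T$. Given a history $\bar G$, put
\[
\ell=n\cdot\bar Gn,\qquad\Pi x=x-\frac{n\cdot x}\ell\,\bar Gn.
\]
Thus $\Pi$ projects onto $n^\perp$ along $\bar Gn$. For a law $B$ and a shear $\gamma(t)\perp n$, put
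\[
J=I+\gamma\otimes n,\qquad\hat B=J\,B[J^{-1}\bar GJ^{-T}]\,J^T.
\]
Let $B_\theta$ be a smooth family of laws, equal to $B^\circ$ for $\alpha$ outside a compact set $K\subset\Omega$. Its \emph{laminate} is the law $\bar B[\bar G]$ defined by the following system for $\gamma(t,\theta)$:
\begin{equation}\label{cell}
\nu\ell\gamma_t+\Pi\hat B_\theta n=\Pi\bar Bn,\qquad\gamma(0)=0,\qquad\bar B=\av{\hat B_\theta}.
\end{equation}
Its internal variable is the continuous function $\theta\mapsto(\gamma,z)$. Averaging gives $\av\gamma=0$, and $\gamma=0$ outside $K$.

\begin{theorem}\label{lam}
Suppose $\bar B$ has a solution $\bar X$ on $[0,T]$. For small $\delta>0$ the law $B_\delta(\alpha)=B_{n\cdot\alpha/\delta}(\alpha)$ has a solution $X_\delta$ on $[0,T]$, and $X_\delta\to\bar X$ in $\mathcal X$. In particular, $\bar B$ is attainable if every $B_\delta$ is.
\end{theorem}

\begin{proof}
\emph{Approximate solution.} By Lemma \ref{reg}(1), the function $\gamma(t,\alpha,\theta)$ associated with $\bar X$ is smooth in $(\alpha,\theta)$ and $C^2$ in $t$. Write $\varphi^\delta(\alpha)=\varphi(\alpha,n\cdot\alpha/\delta)$, and let $\partial_\theta^{-1}$ be the primitive with zero mean. The symbol $\cO(\beta)$ denotes a function $\varphi^\delta$ supported in $K$ such that each $(\alpha,\theta)$-derivative of $\varphi$ is bounded by a constant times $\beta(t)$, uniformly in $\delta$. In such bounds $m$ may depend on the order of the derivative.

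Let $\psi=\partial_\theta^{-1}\gamma$, $\Psi=\partial_\theta^{-1}\psi$ and $\mathsf e=e^{-t/\delta^2}$. The field
\[
b=(1-\mathsf e)\delta^2\dive(\Psi_t\otimes n-n\otimes\Psi_t)^\delta=(1-\mathsf e)(\delta\psi_t+\delta^2b_2)^\delta
\]
is divergence free, is supported in $K$, and vanishes at $t=0$. Its flow is $\Phi=y^\delta$, where
\[
y_t=(1-\mathsf e)(\delta\psi_t+\delta^2b_2)(t,y,\theta'),\qquad\theta'_t=(1-\mathsf e)\delta\,n\cdot b_2(t,y,\theta'),
\]
with $(y,\theta')(0)=(\alpha,\theta)$. Hence $\Phi=\alpha+\delta\psi^\delta+\cO(\delta^2)$. Define
\[
X^1=\bar X\circ\Phi,\qquad q^1=\bar q+\tilde q^\delta,\qquad\tilde q=n\cdot(\hat B_\theta-\bar B)n/\ell.
\]
Then $\det F^1=1$, $v^1(0)=u_0$, and $(v^1,q^1)=(\bar v,\bar q)$ outside $K$. Moreover
\begin{equation}\label{exp}
\begin{gathered}
F^1=(\bar FJ)^\delta+\cO(\delta),\qquad\nabla v^1=(\partial_t(\bar FJ))^\delta+\cO(\delta+\mathsf e),\\
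v^1=\bar v+\cO(\delta),\qquad v^1_t=\bar v_t+\delta^{-1}\mathsf e\,(\bar F\psi_t)^\delta+\cO(\delta m+\mathsf e).
\end{gathered}
\end{equation}
By smooth dependence for ordinary differential equations, $B_\delta[G^1]$ is defined and equals $(B_\theta[J^{-1}\bar GJ^{-T}])^\delta+\cO(\delta)$.

To leading order, the Cauchy stress of $(v^1,q^1)$ differs from that of $(\bar v,\bar q)$ by $\bar F\Theta\bar F^T$, where
\[
\Theta=\nu(\gamma_t\otimes\bar Gn+\bar Gn\otimes\gamma_t)+\hat B_\theta-\bar B-\tilde q\,\bar G.
\]
By \eqref{cell}, $\Theta n=0$ and $\av\Theta=0$. Multiplying the Cauchy stress by $\bar a(I-n\otimes\gamma)$ gives
\[
P^1=\bar P+\tilde P^\delta+\cO(\delta m+\mathsf e),\qquad\tilde P=\bar F\Theta-\bar Pn\otimes\gamma.
\]
Since $\tilde Pn=0$, we have $\dive\tilde P^\delta=(\dive_\alpha\tilde P)^\delta$. Both $\dive_\alpha\tilde P$ and $\bar F\psi_t$ have zero mean, and any $\varphi$ with zero mean satisfies
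\[
\varphi^\delta=\delta\,n\cdot\nabla\big[(\partial_\theta^{-1}\varphi)^\delta\big]-\delta\,(n\cdot\nabla_\alpha\partial_\theta^{-1}\varphi)^\delta.
\]
Let $\cF_\delta$ be the map \eqref{lag} for $B_\delta$. We have shown that $\cF_\delta(v^1,q^1)=(f^1,0,0)$ with $f^1=\cO(\delta m+\mathsf e)+\dive\cO(\delta m+\mathsf e)$. Therefore
\begin{equation}\label{res}
\|f^1\|_{L^4W^{-1,r}}+\delta\|f^1\|_{L^4L^r}\le C\delta^{1/2}.
\end{equation}

\emph{A priori estimate.} Take the weight $\omega$ of the Appendix with $\vartheta=0$ near $K$. Let $\cN^*$ be the norm $\cN$ of Proposition \ref{lin} with $\nabla^2w$ in place of $\nabla\nabla_Xw$. Suppose that
\begin{equation}\label{hom}
\cF_\delta(v,q)=(\sigma f^1,0,0),\qquad0\le\sigma\le1,
\end{equation}
and that $(w,\varpi)=(v-v^1,q-q^1)$ satisfies $\cN^*(T)\le\delta^{3/8}$. We claim that $\cN^*(T)\le C\delta^{1/2}$, with $C$ independent of $\delta$ and $\sigma$.

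By \eqref{weight} and (A2),
\begin{equation}\label{small}
\|w\|_\infty+\|F-F^1\|_\infty+\|\nabla w\|_{L^4L^\infty}+\delta^{-1/4}\sup_t\|F-F^1\|_\omega\le C\delta^{1/8}.
\end{equation}
The maps $\Phi(t)$ are uniformly bi-Lipschitz. On $K$ we have $\omega=\delta$ and $\nabla\omega=0$, and outside $K$ we have $F^1=\bar F$. With \eqref{exp} and \eqref{small}, this shows that $X$ satisfies \eqref{H} with $M$ independent of $\delta$.

In the notation of \eqref{mult}, $[F^1]\le C$ and $[\nabla v^1]+[q^1]\le m$. By \eqref{mult} and \eqref{small}, multiplication by $F$ or $a$ is uniformly bounded for $\|\cdot\|_\omega$. So $\cN$ and $\cN^*$ are uniformly equivalent.

We now check that \eqref{low} holds uniformly in $\delta$. Outside $K$ the law is $B^\circ$, which is linear. On $K$, let $\mathsf y=(t,\alpha,n\cdot\alpha/\delta,G,z)$, and define $\mathsf y^1$ likewise. By \eqref{small} and Gronwall's lemma, both stay in a small neighbourhood of the compact set of values arising in \eqref{cell}. There $\Sigma$ and $\Lambda$ have two bounded derivatives. We have $\omega|\nabla\mathsf y^1|\le C$ and
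\[
\nabla(\Lambda(\mathsf y)-\Lambda(\mathsf y^1))=D\Lambda(\mathsf y)\nabla(\mathsf y-\mathsf y^1)+(D\Lambda(\mathsf y)-D\Lambda(\mathsf y^1))\nabla\mathsf y^1,
\]
and the same identity holds for $\Sigma$. Gronwall's lemma yields
\[
\|B_\delta[G]-B_\delta[G^1]\|_\omega(t)\le C\sup_{s\le t}\|F-F^1\|_\omega\le C\cN(t).
\]
Together with \eqref{mult}, this gives the first line of \eqref{low}.

In the second line the only large factor is the term $\delta^{-1}\mathsf e$ in $v^1_t$. It is harmless, because $\|a-a^1\|_r\le Ct^{3/4}\cN(t)$ and $\delta^{-1}t^{3/4}\mathsf e\le C$. The third line involves only $U$, where $\omega=1$ and $(v^1,q^1)=(\bar v,\bar q)$. The claim follows from \eqref{diff}, \eqref{res} and Proposition \ref{lin} with $D=\delta^{1/2}$.

\emph{Existence.} Fix a small $\delta$. Consider the set of $\sigma$ for which \eqref{hom} has a solution with $\cN^*(T)\le\delta^{3/8}$. It contains $\sigma=1$. It is open by the claim and Lemma \ref{iso}. It is also closed. Indeed a sequence of such solutions has a weakly convergent subsequence along which $F$, and hence $B_\delta[G]$, converges uniformly. The equations pass to the limit.

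Thus the set contains $\sigma=0$. On $U$ the resulting solution is within $C\delta^{1/2}$ of $(\bar v,\bar q)$ in the norm of Lemma \ref{reg}(2), and that lemma completes the proof.
\end{proof}

\section{Construction of the initial stress}\label{s4}

\subsection{Mixtures of two laws}
Call a law \emph{dissipative} if it has three properties:
\begin{itemize}
\item its internal equation is solvable for every continuous history on every interval $[0,t_1]\subset[0,T]$;
\item $B\ge0$;
\item $\tr(G^{-1}B_t)\le C$ for absolutely continuous $G$, with $C$ independent of $G$.
\end{itemize}
Linear combinations with nonnegative smooth coefficients depending on $\alpha$ preserve these properties. The laws $B^\circ$ and $\rho\tau_0$, $\tau_0\ge0$, are dissipative. So is $\rho R_\xi$, where
\[
R_\xi(G)=\frac{G\xi\otimes G\xi}{(\xi\cdot G\xi)^2},\qquad\xi\ne0,
\]
because $\tr(G^{-1}\partial_tR_\xi)=0$.

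\begin{lemma}\label{passive}
Let $B$ be dissipative, let $\bar G\in W^{1,4}(0,T)$, and let $\mathsf t(t)\perp n$ be continuous. Then $\nu\ell\gamma_t+\Pi\hat Bn=\mathsf t$, $\gamma(0)=0$, is solvable on $[0,T]$.
\end{lemma}

\begin{proof}
Let $G=J^{-1}\bar GJ^{-T}$ and $\mathcal E=\tr(G^{-1}B)=\tr(\bar G^{-1}\hat B)\ge0$. Since $\gamma_t\perp n$, we have $\bar G^{-1}\gamma_t\cdot\hat Bn=\bar G^{-1}\gamma_t\cdot\Pi\hat Bn$. Therefore
\[
\mathcal E_t\le C+C|\bar G_t|\mathcal E+2\bar G^{-1}\gamma_t\cdot(\mathsf t-\nu\ell\gamma_t).
\]
By Gronwall's lemma, $\gamma_t\in L^2$ up to the maximal time of existence. Then $G$, and with it $z$, extends continuously to that time, so the solution can be continued.
\end{proof}

Let $B^0$ be an interior dissipative law and let $B^1_\theta$ be a smooth family of dissipative laws. Let $c\in C_c^\infty(\Omega)$ with $0\le c<1$. Their \emph{mixture} $\bar B$ is defined using shears $\gamma_0(t)$ and $\gamma_1(t,\theta)$, which vanish at $t=0$, by
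\begin{equation}\label{mix}
\nu\ell\,\partial_t\gamma_i+\Pi\hat B^in=\Pi\bar Bn\quad(i=0,1),\qquad\bar B=(1-c)\hat B^0+c\av{\hat B^1}.
\end{equation}
Averaging gives $(1-c)\gamma_0+c\av{\gamma_1}=0$.

\begin{lemma}\label{mixing}
Suppose that $(1-\sigma(\alpha))B^0+\sigma(\alpha)B^1_{\theta(\alpha)}$ is attainable for all $\sigma\in C_c^\infty(\Omega;[0,1])$ and all $\theta\in C^\infty(\overline\Omega;\T)$. Then the mixture is attainable.
\end{lemma}

\begin{proof}
Choose $\sigma_0\in C_c^\infty(\Omega;[0,1])$ equal to $1$ near the support of $c$. Choose $\sigma_1\in C^\infty(\T;[0,1])$ equal to $1$ on $[0,\frac14]$ and to $0$ on $[\frac12,\frac34]$. Consider the family
\[
B_\theta=(1-\sigma_0\sigma_1)B^0+\sigma_0\sigma_1B^1_{4\theta}.
\]
In \eqref{cell}, take the mean with respect to the probability density
\[
\mathfrak m=4c\,\mathbf 1_{[0,1/4]}+4(1-c)\mathbf 1_{[1/2,3/4]}.
\]
For $\theta$ of positive density this is the system \eqref{mix}. For the other $\theta$ the equation is solvable by Lemma \ref{passive}. So the resulting law equals the mixture on the histories $\bar G\in W^{1,4}$ for which the latter is defined.

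Approximate the two normalized indicator functions in $L^1(\T)$ by smooth positive probability densities. The corresponding laws converge to the law for $\mathfrak m$, because the right-hand sides of their internal equations converge with all derivatives. After a smooth change of the variable $\theta$, depending on $\alpha$, each of them is a laminate for Lebesgue measure. It is attainable by the hypothesis and Theorem \ref{lam}. Apply Lemma \ref{limit}.
\end{proof}

\subsection{Layers under normal tension}

\begin{lemma}\label{first}
Let $\tau_0\in C_c^\infty(\Omega)$ and $K_i\in C_c^\infty(\Omega\times\R)$ be nonnegative, and let $(n_i,\zeta_i)$ be finitely many orthonormal pairs. Then the following law is attainable:
\begin{equation}\label{class0}
B^\circ+\rho\tau_0+\rho\sum_i\int_\R K_i(\alpha,y)R_{\zeta_i+yn_i}\,dy.
\end{equation}
\end{lemma}

\begin{proof}
By Lemma \ref{limit}, applied to Riemann sums, it suffices to treat the laws $B^\circ+\rho\tau_0+\rho\sum_{i=1}^LK_i(\alpha)R_{\xi_i}$ with $|\xi_i|=1$ and $0\le K_i\in C_c^\infty(\Omega)$. We use induction on $L$. The case $L=0$ holds by definition.

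Let $B^0$ be such a law without its last term, and put $n=\xi_L$. Mix $B^0$ with
\[
B^1=B^0+\varepsilon^{-1}\rho\,n\otimes n,\qquad c=\varepsilon K_L.
\]
The mixture $\bar B_\varepsilon$ is attainable by Lemma \ref{mixing} and the induction hypothesis. We show that $\bar B_\varepsilon\to B^0+\rho K_LR_n$.

Put $\gamma_*=\bar Gn/\ell-n$ and $\eta=\gamma_1-\gamma_*$. Then $\eta(0)=0$, $\Pi(n+\gamma_1)=\eta$ and $\gamma_0=-c\gamma_1/(1-c)$. Writing $\hat B^0_\gamma$ to display the shear, \eqref{mix} becomes
\[
\eta_t+\frac\beta\varepsilon\eta=\varphi,\qquad\beta=\frac{(1-c)\rho}{\nu\ell},\qquad\varphi=-\partial_t\gamma_*-\frac{1-c}{\nu\ell}\Pi(\hat B^0_{\gamma_1}-\hat B^0_{\gamma_0})n.
\]
The function $\varphi\in L^4$ depends smoothly on $\varepsilon$, $\alpha$, $\bar G\in W^{1,4}$ and $\eta\in C[0,T]$. The equation is equivalent to
\[
\eta(t)=\int_0^t\exp\Big(-\frac1\varepsilon\int_s^t\beta\Big)\varphi(s)\,ds.
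\]
The kernel and its derivatives with respect to $\beta\in C[0,T]$ are $O(\varepsilon^{3/4})$ in $L^{4/3}(ds)$. By the contraction principle, $\eta$ exists and is $O(\varepsilon^{3/4})$ in $C[0,T]$, together with its derivatives in $(\alpha,\bar G)$, locally uniformly. Finally,
\[
\bar B_\varepsilon=(1-c)\hat B^0_{\gamma_0}+c\hat B^0_{\gamma_1}+\rho K_L(n+\gamma_1)\otimes(n+\gamma_1),
\]
and $n+\gamma_1\to\bar Gn/\ell$. This proves the convergence, and Lemma \ref{limit} applies.
\end{proof}

\subsection{Layers sliding in a potential}
Fix an orthonormal pair $(n,\zeta)$, a smooth field $S_0(\alpha,\theta)\perp n$, and a function $0\le W\in C_c^\infty(\overline\Omega\times\T\times\R)$. We usually write $W(x)$ for $W(\alpha,\theta,x)$. For a history $G$, with the associated $\ell$ and $\Pi$, set
\[
k=\Pi G\zeta,\qquad s=(\ell\,\zeta\cdot k)^{1/2}>0,\qquad Q=\frac{\ell\,k\otimes k}{s^3}+\frac{Gn\otimes Gn}{\ell s}.
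\]
If $G=F^{-1}F^{-T}$, then $sFQF^T$ is the orthogonal projection onto the plane $F^{-T}\operatorname{span}(n,\zeta)$.

The \emph{layer law} with these data is $\cD[G]=\rho\av{E+W(\zeta\cdot\Gamma)Q}$, where $\Gamma,S\perp n$ and
\begin{equation}\label{layer}
\begin{gathered}
\nu\ell\,\Gamma_t+\rho S+\rho W_x(\zeta\cdot\Gamma)\frac ks=0,\\
S_t=L\Gamma_t,\qquad E_t=\Gamma_t\otimes S+S\otimes\Gamma_t,\qquad L_t=\frac{\mu\ell}{\We\,\rho}.
\end{gathered}
\end{equation}
The initial values are $\Gamma=0$, $S=S_0$, $E=S_0\otimes S_0$ and $L=1+\mu$.

We shall need the integral
\[
I_\varepsilon(x,G)=\frac2\pi\int_\R W(x+\varepsilon y)R_{\zeta+yn}(G)\,dy.
\]
Substitute $y=(s\varsigma-n\cdot G\zeta)/\ell$. Then $G(\zeta+yn)=k+(s\varsigma/\ell)Gn$ and $(\zeta+yn)\cdot G(\zeta+yn)=s^2(1+\varsigma^2)/\ell$. This gives the first formula below, and an integration by parts gives the second:
\begin{equation}\label{int}
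\begin{aligned}
I_\varepsilon&=\frac{2\ell}{\pi s^3}\int_\R W(x+\varepsilon y)\frac{(k+(s\varsigma/\ell)Gn)^{\otimes2}}{(1+\varsigma^2)^2}\,d\varsigma\longrightarrow W(x)Q,\\
\frac1\varepsilon\Pi I_\varepsilon n&=\frac k{\pi s}\int_\R\frac{W_x(x+\varepsilon y)}{1+\varsigma^2}\,d\varsigma\longrightarrow W_x(x)\frac ks.
\end{aligned}
\end{equation}
The limits as $\varepsilon\to0$ hold locally uniformly with all derivatives in $(\alpha,\theta,x,G)$. Indeed, derivatives of $W(x+\varepsilon y)$ only produce factors $\varepsilon$ and $\varepsilon\varsigma$, which are bounded on its support, and dominated convergence applies.

Layer laws are dissipative. The equations for $(\Gamma,S)$ are linear up to a bounded term, so they are globally solvable. The matrix $E-S\otimes S/L$ is initially nonnegative and is nondecreasing, so $E\ge0$. The formula for $I_0$ shows that $Q=\frac2\pi\int R_{\zeta+yn}\,dy$, whence $\tr(G^{-1}Q_t)=0$. Since $\tr(G^{-1}Q)=2/s$ and $G^{-1}\Gamma_t\cdot k=\zeta\cdot\Gamma_t$, we obtain
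\[
\tr\big(G^{-1}(E+WQ)_t\big)=2G^{-1}\Gamma_t\cdot\Big(S+W_x\frac ks\Big)=-\frac{2\nu\ell}\rho\,G^{-1}\Gamma_t\cdot\Gamma_t\le0.
\]

\begin{proposition}\label{second}
The sum of a law \eqref{class0} and finitely many terms $\chi_j\cD_j$, where $0\le\chi_j\in C_c^\infty(\Omega)$ and the $\cD_j$ are layer laws, is attainable.
\end{proposition}

\begin{proof}
We use induction on the number of layer laws, starting from Lemma \ref{first}. Write the law as $B^0+\chi_*\cD$, where $B^0$ has one layer law fewer. Mix $B^0$, in the direction $n$ of $\cD$ and with $c=\varepsilon^2\chi_*$, with
\[
B^1_\theta=B^\circ+\rho\Big(n+\frac{S_0}\varepsilon\Big)^{\otimes2}+\frac{2\rho}{\pi\varepsilon^2}\int_\R W(\alpha,\theta,\varepsilon y)R_{\zeta+yn}\,dy.
\]
The convex combinations in Lemma \ref{mixing} are covered by the induction hypothesis. So the mixture $\bar B_\varepsilon$ is attainable, and it remains to show that $\bar B_\varepsilon\to B^0+\chi_*\cD$.

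Put $\Gamma=\varepsilon\gamma_1$, so that $\gamma_0=-\varepsilon\chi_*\av\Gamma/(1-c)$. For any shear $\gamma$,
\[
JR_\xi(J^{-1}\bar GJ^{-T})J^T=R_{\xi-(\gamma\cdot\xi)n}(\bar G).
\]
Hence $\hat B^1=\hat C+\varepsilon^{-2}\rho I_\varepsilon(\zeta\cdot\Gamma,\bar G)$, where $\hat C$ comes from the first two terms of $B^1$ and satisfies
\[
\hat C_t=\partial_t\gamma_1\otimes\hat Cn+\hat Cn\otimes\partial_t\gamma_1+(\mu\bar G-\hat C)/\We.
\]
Let $P_n=I-n\otimes n$, $D_\varepsilon=\varepsilon P_n+n\otimes n$ and $H=D_\varepsilon\hat CD_\varepsilon$. Then
\[
H_t=\Gamma_t\otimes Hn+Hn\otimes\Gamma_t+(\mu D_\varepsilon\bar GD_\varepsilon-H)/\We,\qquad H(0)=\mu D_\varepsilon^2+(n+S_0)^{\otimes2}.
\]
Also $\varepsilon\Pi\hat Cn=P_nHn+O(\varepsilon)$ and $\varepsilon^2\hat C=P_nHP_n+O(\varepsilon)$, with remainders polynomial in $\varepsilon$. The equation for $\gamma_1$ becomes
\[
\nu\ell\,\Gamma_t+\varepsilon\Pi\hat B^1n=\varepsilon(1-c)\Pi\hat B^0n+c\av{\varepsilon\Pi\hat B^1n}.
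\]
By \eqref{int}, we have a system for $\Gamma$, $H$ and the internal variable of $B^0$ whose right-hand side, with all derivatives, is continuous up to $\varepsilon=0$.

At $\varepsilon=0$ we have $\gamma_0=0$. Writing $H=\rho(E+S\otimes n+n\otimes S+L\,n\otimes n)$, with $En=0$ and $S\perp n$, the remaining equations are exactly \eqref{layer}. Continuous dependence for ordinary differential equations now gives
\[
\bar B_\varepsilon=(1-c)\hat B^0+\chi_*\av{\varepsilon^2\hat B^1}\longrightarrow B^0+\chi_*\cD.\qedhere
\]
\end{proof}

\subsection{Prescribing the stress}

\begin{proposition}\label{design}
Let $G$ and $A$ be smooth symmetric matrix fields on $[0,T]\times\overline\Omega$, with $G>0$ and $G(0)=I$. There are finitely many layer laws and a smooth scalar $\mathsf p$ such that
\[
\sum_j\cD_j[G]=\rho(A+\mathsf pG).
\]
\end{proposition}

\begin{proof}
For an orthonormal pair $(n,\zeta)$, put $Q^*=\zeta\otimes\zeta$ if $d=2$ and $Q^*=Q(G)$ if $d\ge3$. Conjugated by $G^{-1/2}$, these matrices are positive multiples of the orthogonal projections of rank one, respectively two, and all such projections occur. The projections span the symmetric matrices, and their average is a positive multiple of $I$. So $G$ is interior to the convex cone generated by the $Q^*$.

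By compactness and a partition of unity, there are finitely many pairs $(n_j,\zeta_j)$, smooth functions $c_j(t,\alpha)>0$, and linear forms $l_j$ depending smoothly on $(t,\alpha)$, such that
\[
\sum_jc_jQ_j^*=G,\qquad\sum_jl_j(A')Q_j^*=A'\quad\text{for all symmetric }A'.
\]
Set $\lambda_j=l_j(A)+\mathsf p_0c_j$, where $\mathsf p_0=M_2e^{M_1t}$ if $d=2$ and $\mathsf p_0=M_2e^{-M_1t}$ if $d\ge3$. Choose first $M_1$ and then $M_2$ large. Then $\lambda_j>0$, and $\partial_t\lambda_j$ is positive if $d=2$ and negative if $d\ge3$. Also $\sum_j\lambda_jQ_j^*=A+\mathsf p_0G$.

We shall prescribe $x=\zeta\cdot\Gamma$ with $x_t>0$ and read off $W$. We drop the index $j$ where possible. The function $L$ is determined by $G$, and the $\zeta$-component of the first equation of \eqref{layer} is
\begin{equation}\label{Wx}
W_x=-\frac\ell s\Big(\frac{\nu\ell}\rho x_t+\zeta\cdot S\Big).
\end{equation}
Since $x$ is strictly increasing in $t$, this defines $W$ on $0\le x\le x(T,\alpha,\theta)$, up to a function of $(\alpha,\theta)$. If $W$ is smooth and positive there, it extends to a nonnegative function with compact support. By uniqueness, the resulting layer law then responds to $G$ as prescribed.

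\emph{The case $d=2$.} Nothing will depend on $\theta$. Put
\[
\mathsf s=\Big(\lambda(0)+\int_0^tL\lambda_t\Big)^{1/2},\qquad x=\int_0^t\frac{\lambda_t}{2\mathsf s},\qquad S=\mathsf s\zeta,\qquad\Gamma=x\zeta,\qquad E=\lambda\,\zeta\otimes\zeta,
\]
and take $S_0=S(0)$. Then $S_t=L\Gamma_t$ and $E_t=\Gamma_t\otimes S+S\otimes\Gamma_t$. Define $W$ by \eqref{Wx}, adding a constant to make it positive. As $n^\perp$ is one-dimensional, \eqref{layer} holds. Since $Q=G/s$ in the plane, the terms $W_jQ_j$ only change $\mathsf p_0$.

\emph{The case $d\ge3$.} Take $S_0=0$. For small $\eta>0$ choose $0<\varphi\in C^\infty(\T)$ with $\av{\varphi^2}=1$ and $\av\varphi=\eta$. For fixed $\alpha$ we seek positive functions $\beta_j\in C[0,T]$ and prescribe $x_t=\beta(t)\varphi(t-\theta)$. Eliminating $W_x$ by \eqref{Wx} gives
\[
\Gamma_t=\frac\ell{s^2}x_tk-\frac\rho{\nu\ell}\Big(S-\frac\ell{s^2}(\zeta\cdot S)k\Big),\qquad S_t=L\Gamma_t.
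\]
The solution is linear in $\beta$. Since $\int_0^T\varphi(t-\theta)\,dt\le(T+1)\eta$, we have
\[
|S|+\av{|\Gamma_t|}\le C\eta\|\beta\|_\infty,\qquad|\av E|+|\av E_t|\le C\eta^2\|\beta\|_\infty^2,
\]
with $C$ independent of $\varphi$. The value $V(t,\theta)=W(x(t,\theta))$ satisfies
\begin{equation}\label{V}
V_t=-\frac{\nu\ell^2}{\rho s}x_t^2-\frac\ell s(\zeta\cdot S)x_t.
\end{equation}
We obtain $\sum_j\cD_j[G]=\rho(A+\mathsf p_0G)$ provided that
\begin{equation}\label{match}
\av{V_j}=\lambda_j-l_j\Big(\sum_i\av{E_i}\Big).
\end{equation}
Define $V_j(T,\theta)$ to be the right-hand side at $t=T$. Then \eqref{match} is equivalent to its time derivative, namely
\begin{equation}\label{beta}
\frac{\nu\ell_j^2}{\rho s_j}\beta_j^2=-\partial_t\lambda_j+\partial_t\Big[l_j\Big(\sum_i\av{E_i}\Big)\Big]-\frac{\ell_j}{s_j}\av{(\zeta_j\cdot S_j)\partial_tx_j}.
\end{equation}
The last two terms form a quadratic map of $(\beta_i)$ on $C[0,T]$, with norm $O(\eta^2)$. As $-\partial_t\lambda_j$ has a positive lower bound, the contraction principle gives a positive solution for small $\eta$, bounded uniformly in $\alpha$ and $\eta$.

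At each time, the last two terms of \eqref{beta} are affine in $(\beta_i(t))$, with slope $O(\eta^2)$. Their coefficients depend smoothly on $t$, $\alpha$, $S_i(t,\cdot)$ and $E_i(t,\cdot)$. By the implicit function theorem, $\beta(t)$ is a smooth function of these variables. So $(S_i,E_i)$ solve a smooth ordinary differential equation, and all the functions above are smooth in $(t,\alpha,\theta)$. Finally, \eqref{V} gives $V_j(t,\theta)\ge\lambda_j(T)-C\eta^2>0$, so $W_j$ is positive.
\end{proof}

\section{Proof of Theorem \ref{main} and formation of the splash}\label{s5}

\begin{lemma}\label{reference}
The trace of an admissible motion is a limit in $\mathcal X$ of traces of smooth maps $X_*$ with the following property. For some smooth $q_*$ and some smooth symmetric $A(t,\alpha)$, the pair $(\partial_tX_*,q_*)$ solves \eqref{lag} with $B=B^\circ[G]+\chi\rho A$ and initial velocity $u_0$.
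\end{lemma}

\begin{proof}
Approximate the motion by one that is smooth in $t$ and equals $\alpha+tu_0$ for small $t$. Restore \eqref{adm} by a time-dependent dilation and translation. These corrections are $O(t^2)$ at $t=0$, because $\dive u_0=0$. So we may assume that $Y$ is smooth and $Y_t(0)=u_0$.

\emph{The velocity.} We work on $\overline\Omega$ with the flat metric induced by $Y(t)$. Derivatives and integrals refer to the local Euclidean coordinates $x=Y(t,\alpha)$. Let $\hat n$ be smooth, with $\hat n=\nabla\chi/|\nabla\chi|^2$ near the boundary. We define $u=Y_t+w_1+w_2+w_3$ as follows.

The field $w_1$ solves the Stokes problem with $\dive w_1=-\dive Y_t$ and zero boundary values. This is possible because the volume is constant. Next,
\[
w_2=\dive\big(\tfrac12\chi^2(b\otimes\hat n-\hat n\otimes b)\big),\qquad b\text{ tangent on the boundary}.
\]
This field is divergence free, and on the boundary $w_2=0$ and $\nabla w_2=b\otimes\nabla\chi$. We choose $b$ so that $(\nabla u+\nabla u^T)\hat n$ is normal there. Finally $w_3=\Xi(t)\nabla\psi$, where $\psi\in C_c^\infty(\Omega)$ is nonnegative and nonzero and $\Xi$ is antisymmetric. Its angular momentum is $2\Xi\int\psi$, and we choose $\Xi$ so that the angular momentum of $u$ is constant. By \eqref{comp}, all three corrections can be taken to vanish at $t=0$.

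Let $X_*=Y\circ\varphi$, where $\varphi$ is the flow in $\Omega$ of $(\nabla_\alpha Y)^{-1}(u-Y_t)$. Then $X_*=Y$ on $\partial\Omega$, and $X_*$ has velocity $u$. It preserves volume and angular momentum. By \eqref{adm} it also preserves linear momentum.

\emph{The boundary condition.} For $X_*$ we have $2F^{-1}(D_Xv)F^{-T}=-G_t$. The choice of $w_2$ therefore says that $G_tN\parallel GN$ on $\partial\Omega$. As $G(0)=I$, it follows that $GN\parallel N$ for all $t$. Then $B^\circ[G]N\parallel N$ by \eqref{Bcirc}. So for a suitable smooth $q_*$ the stress
\[
P^\circ=F(-\nu G_t-q_*G+B^\circ[G])
\]
satisfies $P^\circ N=0$.

\emph{The additional stress.} Now use the coordinates $x=X_*(t,\alpha)$. By conservation of the two momenta, $f=\re\,v_t-\dive_\alpha P^\circ$ is orthogonal to rigid motions. The traction problem of linear elasticity gives a symmetric $\sigma$, smooth in $(t,\alpha)$, with $\dive_x\sigma=f$ and $\sigma\hat n=0$ on the boundary. Subtract from $\sigma_{ij}$ the tensor
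\[
\partial_k\partial_l\Big(\tfrac12\chi^2\big(\sigma_{ij}\hat n_k\hat n_l+\sigma_{kl}\hat n_i\hat n_j-\sigma_{il}\hat n_k\hat n_j-\sigma_{kj}\hat n_i\hat n_l\big)\Big).
\]
It is symmetric, it is divergence free by antisymmetry in $(j,l)$, and it equals $\sigma_{ij}$ on the boundary. The difference vanishes on $\partial\Omega$, so it has the form $\chi\rho FAF^T$ with $A$ smooth.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Every solution satisfies \eqref{adm}, since $\det F=1$ and $\int v_t=0$. The two integrals in \eqref{adm} can be written as boundary integrals, and they depend continuously on the trace in $C^1(\partial\Omega)$. Hence (2) implies (1).

Conversely, let $Y$ be admissible. Take $X_*$, $q_*$ and $A$ from Lemma \ref{reference}, and apply Proposition \ref{design} to the history $G$ of $X_*$. Since $FG=a$, the pair $(\partial_tX_*,q_*+\chi\rho\mathsf p)$ is an exact solution for the law $B^\circ+\chi\sum_i\cD_i$.

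By Lemma \ref{reg}(3), its trace is a limit of traces of solutions for the laws $B^\circ+\chi_j\sum_i\cD_i$, where $0\le\chi_j\in C_c^\infty(\Omega)$. These laws are attainable by Proposition \ref{second}. As $\mathcal B$ is closed, it contains $X_*|_{\partial\Omega}$, and hence $Y|_{\partial\Omega}$. This is (2).
\end{proof}

\begin{proof}[Proof of Theorem \ref{splash}]
Choose a motion $Y$ with $Y(T)=Z$ which is injective for $t<T$. Let $\alpha_1\ne\alpha_2$ be points with $Z(\alpha_1)=Z(\alpha_2)$. They lie on $\partial\Omega$, because $Z$ is injective on $\Omega$ and maps interior neighbourhoods onto open sets. Let $e$ be the inner normal of the sheet through $\alpha_2$. Let $\psi$ be a cutoff equal to $1$ near $\alpha_1$ and to $0$ near $\alpha_2$. Continue the motion by
\[
Y(t)=Z+(t-T)\psi e,\qquad T\le t\le T+\eta,
\]
with $\eta>0$ small. Then make it admissible by dilations and translations, which are trivial at $t=0$ and $t=T$.

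At time $T+\eta$ the two sheets overlap. So some point outside $Y(T+\eta,\partial\Omega)$ has at least two preimages, and the degree of $Y(T+\eta)$ at that point is at least two.

Apply Theorem \ref{main} on $[0,T+\eta]$, with $k\ge2$ and a sufficiently small error. Then $X(t)$ is injective on $\partial\Omega$ for $t\le T-\eta$. The degree depends only on the boundary values, so $X(T+\eta)$ is not injective.

Embeddings form an open set in $C^1$. Hence there is a first time $t^*\le T+\eta$ at which $X(t^*)$ is not injective on $\overline\Omega$. If two points with the same image were not both on $\partial\Omega$, injectivity would fail at slightly earlier times as well. Thus $X(t^*)$ is a splash configuration and $t^*>T-\eta$. On $[0,t^*)$ we have a solution of \eqref{OB}. The required estimate follows for small $\eta$ from the continuity of $Y$ at $T$.

Suppose finally that $Z$ is simple. By closeness in $C^2(\partial\Omega)$, the boundary $X(t^*,\partial\Omega)$ can touch itself only near $Z(\alpha_1)$. The gap between the two sheets there is nonnegative and has a positive definite Hessian. It therefore vanishes at exactly one point.
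\end{proof}

\appendix
\section{}

\subsection{Functional spaces}
Recall that $r=4d$. We write $\|\cdot\|_r$ for the norm of $L^r(\Omega)$ and $L^4_tE$ for $L^4(0,t;E)$. The space $W^{-1,r}$ is the dual of $W_0^{1,r'}(\Omega)$. A left subscript $0$ indicates vanishing at time zero. On $(0,t)$ put
\[
H_0^{1/2}=[L^4L^r,{}_0W^{1,4}L^r]_{1/2},\qquad\mathbb H_0=H_0^{1/2}\cap L^4W^{1,r}.
\]
Let $\operatorname{Tr}\mathbb H_0$ be the space of boundary traces of elements of $\mathbb H_0$, with the quotient norm. Set
\begin{align*}
\mathbb E_0&=\big\{(w,\varpi):w\in{}_0W^{1,4}L^r\cap L^4W^{2,r},\ \varpi\in L^4W^{1,r},\ \varpi|_{\partial\Omega}\in\operatorname{Tr}\mathbb H_0\big\},\\
\mathbb F_0&=L^4L^r\times\big(L^4W^{1,r}\cap{}_0W^{1,4}W^{-1,r}\big)\times\operatorname{Tr}\mathbb H_0.
\end{align*}
We use three standard facts. The first two follow from the mixed derivative and trace theorems \cite{PS}, since $d/r<1/2$. The third follows by interpolation. The constants are independent of $t\le T$, as one sees by even reflection about $t$.
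\begin{enumerate}
\item[(A1)] If $w\in{}_0W^{1,4}L^r\cap L^4W^{2,r}$, then $\nabla w\in\mathbb H_0$ and $w\in C([0,t];C^1(\overline\Omega))$.
\item[(A2)] $L^4W^{1,r}\cap{}_0W^{1,4}W^{-1,r}$ embeds in $\mathbb H_0\cap C([0,t]\times\overline\Omega)$.
\item[(A3)] $\|b\varphi\|_{H_0^{1/2}}\le C\|b\|_\infty^{1/2}(\|b\|_\infty+\|b_t\|_{L^4_tL^\infty})^{1/2}\|\varphi\|_{H_0^{1/2}}$.
\end{enumerate}

The next theorem is the maximal regularity theorem of Shibata and Shimizu \cite{SS}, in the form of \cite[Theorem 3.1]{Sh}. To match that formulation, write the divergence datum as $g=\dive\nabla\Delta_D^{-1}g$, with $\Delta_D$ the Dirichlet Laplacian, and use (A2). The pressure estimate follows from the equation and the boundary condition.

\begin{theorem}\label{stokes}
On a smooth bounded domain the Stokes operator with traction boundary condition, $\cL_{\rm id}$, is an isomorphism from $\mathbb E_0$ onto $\mathbb F_0$. The norm of its inverse on $(0,t)$ is bounded uniformly for $t\le T$.
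\end{theorem}

Let $U$ be a thin open collar of $\partial\Omega$, and let $\vartheta\in C^\infty(\overline\Omega;[0,1])$ equal $1$ on $U$. For $0<\delta\le1$ define
\[
\omega=\delta+(1-\delta)\vartheta^4,\qquad\|\varphi\|_\omega=\|\varphi\|_r+\|\omega\nabla\varphi\|_r.
\]
Since $\omega\ge\max(\delta,\vartheta^4)$ and $d/r=1/4$, the Gagliardo--Nirenberg inequality gives
\begin{equation}\label{weight}
|\nabla\omega|\le C\delta^{-1/4}\omega,\qquad\|\varphi\|_\infty\le C\delta^{-1/4}\|\varphi\|_\omega.
\end{equation}
With $[b]=\|b\|_\infty+\|\omega\nabla b\|_{L^\infty(\Omega\setminus U)}+\|\nabla b\|_{L^r(U)}$, we also have
\begin{equation}\label{mult}
\|b\varphi\|_\omega\le C\min\big([b],\,\delta^{-1/4}\|b\|_\omega\big)\|\varphi\|_\omega.
\end{equation}

\subsection{The linear estimate}
Let $X=\alpha+\int_0^tv$, with $v\in W^{1,4}L^r\cap L^4W^{2,r}$ and $\det F=1$. Assume that on $[0,T]$
\begin{equation}\label{H}
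\begin{gathered}
\|v\|_\infty+\|F\|_\infty+\|(\omega+|\nabla\omega|)\nabla F\|_{L^\infty L^r}+\|\nabla v\|_{L^4L^\infty}+\|v\|_{L^4W^{2,r}(U)}\le M,\\
|X(t,\alpha)-X(t,\alpha')|\ge|\alpha-\alpha'|/M\quad\text{if }|\alpha-\alpha'|\le1/M.
\end{gathered}
\end{equation}

\begin{proposition}\label{lin}
Let $(w,\varpi)\in\mathbb E_0$ and $\cL_X(w,\varpi)=(f,g,h)$. Let $D\ge0$, $m\ge1$ and $\|m\|_{L^4}\le M$. Put
\begin{align*}
\cN(t)&=\|(w,\nabla w,\varpi)\|_{L^4_tL^r}+\|w_t\|_{L^4_tW^{-1,r}}+\|\omega(w_t,\nabla\nabla_Xw,\nabla\varpi)\|_{L^4_tL^r},\\
\mathcal R(t)&=D+\|m\cN\|_{L^4(0,t)},\qquad\mathcal S(t)=\mathcal R(t)+\|\nabla w\|_{L^4_tL^r}+\|\nabla w\|_{L^4_tL^\infty(U)}.
\end{align*}
Suppose that for all $t\le T$
\begin{align*}
\|f\|_{L^4_tW^{-1,r}}+\|(\omega f,g,\omega\nabla g)\|_{L^4_tL^r}&\le M\mathcal R(t),\\
\|g_t\|_{L^4_tW^{-1,r}}+\|h\|_{\operatorname{Tr}\mathbb H_0(0,t)}&\le M\mathcal S(t).
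\end{align*}
Then $\cN(T)\le CD$, where $C$ depends on $M$ but not on $\delta$.
\end{proposition}

\begin{proof}
We may assume $m\ge\|\nabla v\|_\infty$. By (A2), $\|w(t)\|_\infty\le C\cN(t)$.

\emph{Step 1: the pressure.} For fixed $t$ and $\phi\in L^{r'}$, solve $\dive(G\nabla\varphi)=\phi$ with $\varphi=0$ on $\partial\Omega$. Testing with $|\varphi|^{r'-2}\varphi$ gives $\|\varphi\|_{r'}\le C\|\phi\|_{r'}$. In the interior the operator is the Laplacian in the local coordinates $x=X(t,\alpha)$. In $U$ its coefficients are bounded in $W^{1,r}$, with $r>d$. Local elliptic estimates therefore give $\|\nabla_X\varphi\|_{W^{1,r'}}\le C\|\phi\|_{r'}$.

Test the momentum equation with $\nabla_X\varphi$. The pressure term is $-\int\varpi\phi$, and
\[
\int w_t\cdot\nabla_X\varphi=-\langle g_t,\varphi\rangle-\int a_t^Tw\cdot\nabla\varphi.
\]
To estimate $\int f\cdot\nabla_X\varphi$, split the test function into a part supported in $U$ and a part vanishing near $\partial\Omega$. We obtain the bound for $\varpi$ below, and the equation then gives the bound for $w_t$:
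\begin{equation}\label{press}
\|\varpi\|_{L^4_tL^r}+\|w_t\|_{L^4_tW^{-1,r}}\le C\mathcal S(t).
\end{equation}

\emph{Step 2: the gradient in the interior.} Let $\psi(\alpha)$ be a cutoff supported in a small ball inside $\Omega$, on which $X(t)$ is bi-Lipschitz. The pair $(\psi w,\psi\varpi)$ has force and divergence
\begin{equation}\label{comm}
\psi f-\mathsf T\nabla_X\psi-\nu\dive_X(w\otimes\nabla_X\psi+\nabla_X\psi\otimes w),\qquad\psi g+w\cdot\nabla_X\psi.
\end{equation}
Push it forward by $X(t)$ and extend it by zero. The resulting pair $(\mathsf w,\mathsf q)$ solves the constant-coefficient Stokes system on $\R^d$, with the additional force $-\re\dive(\mathsf w\otimes u)$, where $u=v\circ X^{-1}$. The push-forward is uniformly bounded on $L^r$ and $W^{\pm1,r}$.

Let $\mathbb P$ be the Leray projection, so that $\mathsf w=\mathbb P\mathsf w+\nabla\Delta^{-1}\dive\mathsf w$. The gradient of the second part is bounded in $L^4_tL^r$ by $C\mathcal R$. The first part solves a heat equation. Its source is the sum of a term bounded by $C\mathcal R(t)$ in $L^4_tW^{-1,r}$ and a term, coming from $\mathsf T\nabla_X\psi$, bounded by $C\cN(t)$ in $L^4_tL^r$.

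For the first term we use maximal regularity. For the second we use $\|\nabla e^{s\Delta}\|_{L^r\to L^r}\le Cs^{-1/2}\in L^{4/3}(0,T)$, which bounds its contribution to $\|\nabla\mathsf w(t)\|_r$ by $C\cN(t)$. Hence $\|\nabla(\psi w)\|_{L^4_tL^r}\le C\mathcal R(t)$.

On $U$, interpolation gives $\|\nabla w\|_{L^4_tL^\infty(U)}\le\eta\cN+C_\eta\mathcal R$ for every $\eta>0$. Covering $\Omega\setminus U$ by balls, we conclude that
\begin{equation}\label{S}
\mathcal S\le\eta\cN+C_\eta\mathcal R.
\end{equation}

\emph{Step 3: second derivatives in the interior.} Replace $\psi$ by $\psi\omega$ in \eqref{comm}. By \eqref{H}, $\nabla_X(\psi\omega)$ is bounded in $W^{1,r}$, so it is a multiplier on $W^{-1,r}$. By \eqref{press}, the data are then bounded by $C\mathcal S$: the force in $L^4_tL^r$, the divergence in $L^4_tW^{1,r}$, and its time derivative in $L^4_tW^{-1,r}$.

Passing to Eulerian time derivatives adds $u\cdot\nabla\mathsf w$ and $\dive(u\dive\mathsf w)$, which obey the same bounds. Also, $\dive\mathsf w$ has zero mean and support of bounded diameter, so $\partial_t\nabla\Delta^{-1}\dive\mathsf w$ is controlled in $L^4_tL^r$. The decomposition of Step 2 and maximal regularity for the heat equation now bound $\mathsf w_t$, $\nabla^2\mathsf w$ and $\nabla\mathsf q$ in $L^4_tL^r$ by $C\mathcal S$.

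\emph{Step 4: the boundary.} By \eqref{H}, $F$ is uniformly H\"older continuous on $[0,T]\times U$. Take a cutoff $\psi(t,\alpha)$ supported in a small box in this set, on which $|F-F_0|\le\eta$ for a constant matrix $F_0$ with $\det F_0=1$. By \eqref{comm}, \eqref{press}, (A2) and (A3), the pair $(\tilde w,\tilde\varpi)=(\psi w,\psi\varpi)$ has data bounded in $\mathbb F_0$ by $C_\eta\mathcal S$.

Multiply the boundary condition by $F^T$, so that the pressure appears as $-\tilde\varpi N$. Now freeze $F$ at $F_0$. After the change of variables $x=F_0\alpha$, Theorem \ref{stokes} applies on $F_0\Omega$. Its constant is uniform for $|F_0|\le M$, by continuity and compactness.

With $a_0=\operatorname{cof}F_0$, the error in the divergence is $\dive((a-a_0)^T\tilde w)$. The error in the force, and the gradients of the errors in the divergence and in the boundary condition, are bounded pointwise by
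\[
C\eta(|\nabla^2\tilde w|+|\nabla\tilde\varpi|)+C(1+|\nabla F|)|\nabla\tilde w|.
\]
Moreover $|\partial_t((a-a_0)^T\tilde w)|\le C\eta|\tilde w_t|+Cm|\tilde w|$. By (A1) and (A3), the boundary error has $H_0^{1/2}$ norm at most $C\eta^{1/2}\|(\tilde w,\tilde\varpi)\|_{\mathbb E_0}$. Here the coefficient is extended constantly in time outside the box.

The total error is thus at most $C\eta^{1/2}\|(\tilde w,\tilde\varpi)\|_{\mathbb E_0}+C_\eta\mathcal S$. For $\eta$ small, depending only on $M$, we obtain $\|(\tilde w,\tilde\varpi)\|_{\mathbb E_0}\le C\mathcal S$.

\emph{Conclusion.} Steps 1, 3 and 4 and a finite partition of unity give $\cN\le C\mathcal S$. By \eqref{S}, $\cN\le C\mathcal R$, that is,
\[
\cN(t)^4\le CD^4+C\int_0^tm^4\cN^4.
\]
Gronwall's lemma completes the proof.
\end{proof}

\end{document}
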